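\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Glim}{\lim\nolimits^{\Gamma}}
\newcommand{\Gprod}{\prod\nolimits^{\Gamma}}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem*{unnumberedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{conventions}[prop]{Conventions}

\title[Derived limits of comodules from one resolution]{Derived limits of comodules over the dual Steenrod algebra, from a single injective resolution.}
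\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Salch proved that derived products of bounded-above graded comodules over the dual Steenrod algebra are graded local cohomology groups of the Steenrod algebra, and that the same is true of derived sequential limits when $R^1\lim$ of the underlying modules vanishes. His proof uses an auxiliary cohomology theory, torsion theory, several spectral sequences, and Mitchell's theorem on self-dual Steenrod module structures on the algebras $A(n)$.

We give a short proof which uses none of these. It treats products and sequential limits at the same time, and it works over every finite-type coalgebra concentrated in nonpositive degrees.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Fix a graded coalgebra $\Gamma$ over a field. An infinite product of graded $\Gamma$-comodules can be smaller than the Cartesian product, and it need not be exact. So the comodule product $\Gprod$ and the comodule limit $\Glim$ can have higher derived functors in degrees where their counterparts for modules vanish.

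For the dual Steenrod algebra, these derived functors have a topological meaning. They form the $E_2$-term of Sadofsky's spectral sequence \cite{sadofsky} for the mod $p$ homology of a homotopy limit of spectra; see \cite{hoveyproducts} and the appendix of \cite{peterson}. Salch \cite{salch} identified them in the two theorems below, which are the main results of his paper (Corollaries 5.11 and 7.3 there\footnote{We use the numbering of the arXiv version of \cite{salch}.}).

In both statements, $p$ is any prime, $\Gamma$ is the mod $p$ dual Steenrod algebra, and $I_j$ consists of the elements of degree $\geq j$ in the Steenrod algebra $\Gamma^*$. The functor $\iota$ turns a comodule into a $\Gamma^*$-module with the same underlying graded vector space. Gradings are cohomological. Each comodule may have its own upper bound.

\begin{unnumberedtheorem}[Salch]
For every family $(M_i)$ of bounded-above graded $\Gamma$-comodules and every $n\geq 0$, there is an isomorphism of graded $\Gamma^*$-modules
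\[ \iota R^n\Gprod_i M_i\;\cong\;\colim_{j\to\infty}\Ext^n_{\Gamma^*}\Big(\Gamma^*/I_j,\ \prod_i\iota M_i\Big).\]
\end{unnumberedtheorem}

\begin{unnumberedtheorem}[Salch]
For every tower $\dots\to M_1\to M_0$ of bounded-above graded $\Gamma$-comodules with $R^1\lim_i\iota M_i=0$, and every $n\geq 0$, there is an isomorphism of graded $\Gamma^*$-modules
\[ \iota R^n\Glim_i M_i\;\cong\;\colim_{j\to\infty}\Ext^n_{\Gamma^*}\Big(\Gamma^*/I_j,\ \lim_i\iota M_i\Big).\]
\end{unnumberedtheorem}

The only earlier proof known to us is the one in \cite{salch}. It introduces a ``distinguished local cohomology'' $H^*_{\dist}$ and uses torsion theory to show that $H^0_{\dist}$ is left exact. It compares $H^*_{\dist}$ with derived products by a Grothendieck spectral sequence, and with derived sequential limits by the Bousfield--Kan complex and two hypercohomology spectral sequences. To pass from $H^*_{\dist}$ to the colimit of $\Ext$ groups, it invokes Mitchell's theorem \cite{mitchell}, which is special to the Steenrod algebra.

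Our proof starts from the ideals $I_j$, so there is no second cohomology theory to compare with. All it needs to know about $\Gamma^*$ is that it is nonnegatively graded and of finite type. The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:torsion} contains two elementary lemmas. Comodules are the modules in which each element is killed by some $I_j$, as one sees from a dual basis. Bounded-above modules have no higher local cohomology, as one sees by counting degrees.
\item Section \ref{sec:limits} proves Theorem \ref{main}, for diagrams of any small shape. We resolve the diagram by injective diagrams of modules, and observe that the torsion in the limit of this resolution computes both sides of the desired isomorphism. The two theorems above are Corollaries \ref{products} and \ref{towers}.
\item Section \ref{sec:further} is not needed for those theorems. It shows that $H^*_{\dist}$ agrees with graded local cohomology without any duality hypothesis on $\Gamma$, and it explains what happens when the vanishing and boundedness hypotheses are dropped.
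\end{enumerate}

The ingredients have the following sources. The plan of using the right adjoint of $\iota$, together with the vanishing of its higher derived functors on bounded-above modules, is Salch's. Lemma \ref{torsion} is a graded form of the classical description of rational modules \cite[section 2.1]{sweedler}. It was stated, in terms of locally finite modules, by Abrams and Weibel \cite[Proposition 5.1]{aw}. Lemma \ref{acyclic} can be deduced from their Corollary 5.5, and it corresponds to \cite[Theorem 4.3(4)]{salch}. The degree count by which we prove it is standard in noncommutative projective geometry; compare \cite[section 3]{az}. The description of a comodule limit as the largest comodule inside the ordinary limit appears in work of Hovey \cite[section 1.2]{hoveycomod} and of Barthel, Heard and Valenzuela \cite[section 1.1]{bhv}, who also credit Sadofsky and Sitte. For the relation of derived limits of torsion modules to local cohomology over commutative Noetherian rings, see Roos \cite{roos}.

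Our contribution is to notice that the two lemmas make the rest of the machinery unnecessary, and to give one argument for all diagrams. We prove both lemmas in full, and we assume only textbook homological algebra.

\begin{conventions}\leavevmode
\begin{itemize}
\item From now on, $\Gamma$ is any graded coalgebra over a field $k$ which is finite-dimensional in each degree and zero in positive degrees. Its graded dual $\Gamma^*$ lies in nonnegative degrees, with product $ab=(a\otimes b)\Delta$ and with the counit $\epsilon$ as its unit. Thus $I_j=\bigoplus_{d\geq j}(\Gamma^*)^d$ is a two-sided ideal of finite codimension.
\item ``Module'' means $\mathbb{Z}$-graded left $\Gamma^*$-module, and ``comodule'' means $\mathbb{Z}$-graded right $\Gamma$-comodule. Morphisms preserve degree, so limits and colimits of modules are formed degreewise. ``Bounded above'' means zero in all sufficiently large degrees.
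\item If $M$ is a comodule with coaction $\psi$, then $\iota M$ is $M$ with the action
\begin{equation}\label{action} a\cdot x=(1\otimes a)\psi(x).\end{equation}
Tensor products are over $k$, and tensor products of maps obey the Koszul sign rule. The proofs read the same if all signs are omitted.
\item The suspension $\Sigma$ raises degrees by one. The degree $t$ part of $\Ext^n_{\Gamma^*}(L,N)$ is the $n$th $\Ext$ group from $\Sigma^tL$ to $N$ in the category of graded modules. For $n=0$ we write $\underline{\hom}_{\Gamma^*}(L,N)$.
\end{itemize}
\end{conventions}

\section{Comodules as torsion modules.}\label{sec:torsion}

\begin{definition}
For a module $N$, put
\[ TN=\{x\in N : I_jx=0\text{ for some }j\}.\]
Call $N$ {\em torsion} if $TN=N$. The {\em graded local cohomology} of $N$ is $H^n_{\grad}(N)=R^nT(N)$.
\end{definition}

The subspace $TN$ is a graded submodule, because the ideals $I_j$ are homogeneous and two-sided. Evaluation at the unit identifies $\colim_j\underline{\hom}_{\Gamma^*}(\Gamma^*/I_j,N)$ with $TN$. Filtered colimits are exact, so $T$ is left exact and
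\begin{equation}\label{ext} H^n_{\grad}(N)\cong\colim_{j\to\infty}\Ext^n_{\Gamma^*}(\Gamma^*/I_j,N).\end{equation}
This is an isomorphism of modules, where the action on $\Ext$ comes from right multiplication on $\Gamma^*/I_j$.

\begin{lemma}\label{torsion}
The functor $\iota$ is an isomorphism from the category of comodules onto the full subcategory of torsion modules.
\end{lemma}
\begin{proof}
Choose a homogeneous basis $(\gamma_s)$ of $\Gamma$, with dual basis $(a_s)$ of $\Gamma^*$. Let $N$ be a graded vector space. A homogeneous tensor $z=\sum x_s\otimes\gamma_s$ in $N\otimes\Gamma$ gives a linear map $a\mapsto(1\otimes a)z$ from $\Gamma^*$ to $N$, which sends $a_s$ to $\pm x_s$. In this way the homogeneous tensors correspond bijectively to the homogeneous linear maps which kill all but finitely many $a_s$, that is, which kill some $I_j$.

Formula \eqref{action} is therefore a bijection between degree-preserving linear maps $\psi\colon N\to N\otimes\Gamma$ and degree-preserving pairings $\Gamma^*\otimes N\to N$ under which each element of $N$ is killed by some $I_j$. For a second such pair $(N',\psi')$ and a degree-preserving linear map $f\colon N\to N'$, we have
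\begin{align*}
a\cdot(b\cdot x)-(ab)\cdot x&=(1\otimes a\otimes b)\big((\psi\otimes 1)\psi(x)-(1\otimes\Delta)\psi(x)\big),\\
\epsilon\cdot x-x&=(1\otimes\epsilon)\psi(x)-x,\\
f(a\cdot x)-a\cdot f(x)&=(1\otimes a)\big((f\otimes 1)\psi(x)-\psi'f(x)\big).
\end{align*}
The maps $1\otimes a\otimes b$ are jointly injective, and so are the maps $1\otimes a$. Hence $\psi$ is a coaction exactly when the pairing is an action, and $f$ is a comodule map exactly when it is a module map.
\end{proof}

Write $\tr N$ for $TN$ regarded as a comodule, so that $\iota\tr=T$ and $\tr\iota=\id$. Any map from a torsion module to $N$ lands in $TN$. So $\tr$ is right adjoint to the exact functor $\iota$.

\begin{lemma}\label{acyclic}
If a module $N$ is bounded above, then $H^n_{\grad}(N)=0$ for all $n>0$.
\end{lemma}
\begin{proof}
Suppose that $N$ vanishes in degrees $>b$. Fix a degree $t$, and let $j>b-t$. The module $\Sigma^tI_j$ lies in degrees $>b$. Since $\Gamma^*$ is nonnegatively graded, it has a free resolution lying in degrees $>b$. Thus $\Sigma^t(\Gamma^*/I_j)$ has a free resolution $P_\bullet$ with $P_0=\Sigma^t\Gamma^*$ and with $\hom(P_n,N)=0$ for all $n>0$. So, for $n>0$, the degree $t$ part of $\Ext^n_{\Gamma^*}(\Gamma^*/I_j,N)$ vanishes for all large $j$. Now use \eqref{ext}.
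\end{proof}

\section{Derived limits of comodules are graded local cohomology.}\label{sec:limits}

\subsection{Review of injective resolutions of diagrams.}\label{review}

Fix a small category $\mathcal{D}$. By a diagram we mean a functor defined on $\mathcal{D}$. We recall the usual construction of injective diagrams of modules (see \cite[section 2.3]{weibel}).

Given an injective module $J_d$ for each object $d$, let $Q$ be the diagram with $Q_e=\prod_{e\to d}J_d$, the product being over all morphisms with source $e$. For every diagram of modules $N$, projection to the factors indexed by identity morphisms gives a natural bijection
\[ \hom(N,Q)\cong\prod_d\hom(N_d,J_d).\]
So $Q$ is injective, and embeddings $N_d\to J_d$ give an embedding $N\to Q$. Taking $N$ constant shows that $\lim Q=\prod_dJ_d$. Products of injectives are injective. Hence {\em every diagram of modules has an injective resolution $Q^\bullet$ for which all the modules $Q^n_d$ and $\lim Q^n$ are injective.}

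The adjunction carries this over to comodules. If $Q$ is an injective diagram of modules, then $\tr Q$ is an injective diagram of comodules, since $\hom(-,\tr Q)\cong\hom(\iota(-),Q)$ is exact. An embedding $\iota M\to Q$ gives an embedding $M\to\tr Q$. Right adjoints preserve limits, so
\begin{equation}\label{commute} \Glim\tr N\cong\tr\lim N\end{equation}
for every diagram of modules $N$. Taking $N=\iota M$ shows that every diagram of comodules $M$ has a limit. In particular, the derived functors $R^n\Glim$ are defined.

\subsection{The main theorem.}

\begin{theorem}\label{main}
Let $M$ be a diagram of comodules such that each $M_d$ is bounded above. Suppose that $R^t\lim\iota M=0$ for all $t>0$. Then for each $n\geq 0$ there is an isomorphism of graded $\Gamma^*$-modules, natural in $M$,
\[ \iota R^n\Glim M\;\cong\;\colim_{j\to\infty}\Ext^n_{\Gamma^*}\left(\Gamma^*/I_j,\ \lim\iota M\right).\]
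\end{theorem}
\begin{proof}
Choose an injective resolution $\iota M\to Q^\bullet$ as in section \ref{review}. For each $d$, the complex $Q^\bullet_d$ is an injective resolution of the bounded-above module $\iota M_d$. By Lemma \ref{acyclic}, the sequence
\[ 0\to M_d\to\tr Q^0_d\to\tr Q^1_d\to\cdots\]
is exact. So $\tr Q^\bullet$ is an injective resolution of $M$, and \eqref{commute} gives
\begin{equation}\label{complex}
\iota R^n\Glim M\;\cong\;\iota H^n\big(\Glim\tr Q^\bullet\big)\;\cong\;H^n\big(T\lim Q^\bullet\big).
\end{equation}

The complex $\lim Q^\bullet$ consists of injective modules, and its cohomology is $R^*\lim\iota M$. By hypothesis, it is therefore an injective resolution of $\lim\iota M$. So the last term of \eqref{complex} is $H^n_{\grad}(\lim\iota M)$, and \eqref{ext} gives the stated formula. The isomorphism is natural because a map of diagrams extends to their resolutions, uniquely up to homotopy.
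\end{proof}

\begin{corollary}\label{products}
For any family $(M_i)$ of bounded-above comodules,
\[ \iota R^n\Gprod_iM_i\;\cong\;\colim_{j\to\infty}\Ext^n_{\Gamma^*}\Big(\Gamma^*/I_j,\ \prod_i\iota M_i\Big).\]
\end{corollary}
\begin{proof}
Take $\mathcal{D}$ discrete. Products of modules are exact.
\end{proof}

\begin{corollary}\label{towers}
For any tower $\dots\to M_1\to M_0$ of bounded-above comodules with $R^1\lim_i\iota M_i=0$,
\[ \iota R^n\Glim_iM_i\;\cong\;\colim_{j\to\infty}\Ext^n_{\Gamma^*}\Big(\Gamma^*/I_j,\ \lim_i\iota M_i\Big).\]
\end{corollary}
\begin{proof}
Take $\mathcal{D}=\mathbb{N}^{\mathrm{op}}$. For $t\geq 2$, the functor $R^t\lim$ vanishes on every tower of modules \cite[section 3.5]{weibel}.
\end{proof}

At every prime, the dual Steenrod algebra is of finite type and lies in nonpositive cohomological degrees. So both theorems of the introduction are now proved.

\section{The role of the hypotheses.}\label{sec:further}

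\subsection{Distinguished local cohomology without the Mitchell condition.}

Some results in \cite{salch} are stated for $H^*_{\dist}$, and we check that these are recovered too. Let $S$ be the set of finite intersections of left annihilators of nonzero homogeneous elements of $\iota\Gamma$. By definition, $H^0_{\dist}(N)$ is the submodule of $N$ generated by the homogeneous elements killed by some member of $S$, and $H^n_{\dist}=R^nH^0_{\dist}$.

\begin{prop}\label{dist}
Each member of $S$ contains some $I_j$. For $j\geq 1$, the ideal $I_j$ is the intersection of the left annihilators of the finitely many basis elements $\gamma_s$ of degree $>-j$. Consequently $H^*_{\dist}=H^*_{\grad}$.
\end{prop}
\begin{proof}
Since $\Gamma$ vanishes in positive degrees, $I_j$ kills every element of $\iota\Gamma$ of degree $>-j$. This proves the first claim and one inclusion of the second. Conversely, suppose that $a$ kills each $\gamma_s$ of degree $>-j$. Then $a(\gamma_s)=\epsilon(a\cdot\gamma_s)=0$ for these $s$, so $a\in I_j$. It follows that $H^0_{\dist}=T$.
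\end{proof}

So the comparison theorem \cite[Theorem 5.9]{salch} holds without the assumption that $\Gamma$ is a Mitchell coalgebra. Corollaries \ref{products} and \ref{towers} then also give the isomorphisms of \cite[Theorems 4.3(6) and 7.1]{salch}.

\subsection{Diagrams with nonvanishing higher limits.}

\begin{prop}
For any small diagram $M$ of bounded-above comodules, there is a convergent first-quadrant spectral sequence
\[ E_2^{s,t}=H^s_{\grad}\left(R^t\lim\iota M\right)\;\Rightarrow\;\iota R^{s+t}\Glim M.\]
For a tower, it amounts to a long exact sequence
\begin{multline*}
\dots\to H^n_{\grad}(\lim\iota M)\to\iota R^n\Glim M\to H^{n-1}_{\grad}(R^1\lim\iota M)\\
\to H^{n+1}_{\grad}(\lim\iota M)\to\cdots.
\end{multline*}
\end{prop}
\begin{proof}
The proof of \eqref{complex} did not use the vanishing of $R^t\lim\iota M$. Since $\lim Q^\bullet$ is a complex of injectives in nonnegative cohomological degrees, the last term of \eqref{complex} is the $n$th hyper-derived functor of $T$ on that complex. The spectral sequence is its hypercohomology spectral sequence \cite[section 5.7]{weibel}. For a tower, only the rows $t=0$ and $t=1$ can be nonzero.
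\end{proof}

\subsection{The boundedness hypothesis cannot be omitted.}

Rational modules are known not to be closed under extensions in general; the introduction of \cite{positselski} surveys the literature. Here is a graded instance.

\begin{example}\label{example}
Let $\Gamma^*$ be the mod $2$ Steenrod algebra, and let $N=I_1/I_1^2$ be its module of indecomposables. The classes of the $\Sq^{2^i}$ form a basis of $N$, and $I_1N=0$. Consider the exact sequence
\begin{equation}\label{extension} 0\to N\to\Gamma^*/I_1^2\to\mathbb{F}_2\to 0.\end{equation}
No $\Sq^{2^i}$ kills the unit of $\Gamma^*/I_1^2$, so the unit is not a torsion element. Hence the connecting map $\mathbb{F}_2\to H^1_{\grad}(N)$ is nonzero.

By Lemma \ref{torsion}, $N$ is a comodule. A product with one factor has no higher derived functors, so the formula of Corollary \ref{products} fails for the family whose only member is the unbounded comodule $N$.

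On the other hand, $N$ is the product, in graded modules, of the bounded modules $\Sigma^{2^i}\mathbb{F}_2$. So Corollary \ref{products} shows that $R^1\Gprod_i\Sigma^{2^i}\mathbb{F}_2\neq 0$.
\end{example}

\begin{remark}
Example \ref{example} bears on two statements in the literature. First, $R^1\tr$ vanishes on each $\Sigma^{2^i}\mathbb{F}_2$ but not on their product. So $R^1\tr$ does not commute with products, although this is used in the proof of \cite[Theorem 7.1]{salch}. The proof of Theorem \ref{main} has no such step, and it confirms the statement of that theorem.

Second, the class of \eqref{extension} does not come from an extension of comodules. So the assertion in the introduction of \cite{salchext}, that $\iota$ preserves all graded $\Ext$ groups, needs a restriction on the comodules involved. It cannot be used to remove the boundedness hypothesis here.
\end{remark}

\end{document}
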